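\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{\bf\Large A rainbow Corr\'adi--Hajnal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For large $n$, we determine the anti-Ramsey number of $t+2$ vertex-disjoint triangles in $K_n$ over the whole range $0\le t\le \frac n3-2$. This proves, in all five of its intervals, a conjecture of Deng--Hou--Hu--Liu, who settled the case $t\le\frac{2n-6}{9}-2$. We also describe all extremal colorings. The main step is a stability version of the density Corr\'adi--Hajnal Theorem of Allen--B\"ottcher--Hladk\'y--Piguet, which we deduce from the statement of that theorem by studying degrees.

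\medskip
\noindent\textit{Keywords:} anti-Ramsey number, triangle tiling, Corr\'adi--Hajnal Theorem, stability.
\end{abstract}

\section{Introduction}
\subsection{Definitions and main result}

We write $e(G)$ for the number of edges of a graph $G$. A \emph{tiling} is a family of vertex-disjoint triangles, $kK_3$ is the graph formed by $k$ such triangles, and $\nu(G)$ is the largest size of a tiling in $G$. All colorings are edge-colorings, and a subgraph is \emph{rainbow} if no color repeats on it. In particular, a rainbow tiling with $k$ triangles uses $3k$ colors. The \emph{anti-Ramsey number} $\ar(n,F)$ is the least $N$ for which a rainbow copy of $F$ appears whenever $K_n$ is colored with exactly $N$ colors.

These numbers were introduced by Erd\H{o}s--Simonovits--S\'os~\cite{ESS75}, who showed that $\ar(n,K_3)=n$. For matchings of every size they were determined in~\cite{Sch04,FKSS09,CLT09}. For triangle tilings, the corresponding Tur\'an problem was solved for large $n$ by Allen--B\"ottcher--Hladk\'y--Piguet~\cite{ABHP15}. Formulas for $\ar(n,kK_3)$ were proposed by Wu--Zhang--Li--Xiao~\cite{WZLX23} and by Liu--Ning--Tian~\cite{LNT25}, who disproved the first proposal. Deng--Hou--Hu--Liu~\cite{DHHL25} found colorings that improve on both, and made the following conjecture.

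\begin{conjecture}[\cite{DHHL25}]\label{conj}
If $n$ is large and $0\le t\le n/3-2$, then $\ar(n,(t+2)K_3)=\Xi(n,t)+2$, where
\[
\Xi(n,t)=\begin{cases}
\binom t2+t(n-t)+\big\lfloor\frac{(n-t)^2}{4}\big\rfloor & \text{if } 0\le t\le\frac{2n-6}{9},\\[1ex]
\binom{2t+1}{2}+\big\lfloor\frac{n^2}{4}\big\rfloor & \text{if } \frac{2n-6}{9}\le t\le\frac{n-3-\sqrt{2n-3}}{4},\\[1ex]
\binom{2t+2}{2}+(2t+2)(n-2t-2) & \text{if } \frac{n-3-\sqrt{2n-3}}{4}\le t\le\frac{5n-20+\sqrt{3n^2-2n+4}}{22},\\[1ex]
\binom{6t-n+6}{2}+(n-3t-3)(3t+3) & \text{if } \frac{5n-20+\sqrt{3n^2-2n+4}}{22}\le t\le\frac{2n-3-\sqrt{16n-7}}{6},\\[1ex]
\binom{3t+5}{2}+n-3t-6 & \text{if } \frac{2n-3-\sqrt{16n-7}}{6}\le t\le\frac n3-2.
\end{cases}
\]
\end{conjecture}

The restriction $t\le n/3-2$ just says that $(t+2)K_3$ fits into $K_n$. The formula was proved for fixed $t$ by Yuan--Zhang~\cite{YZ19}. Wu--Zhang--Li--Xiao~\cite{WZLX23} proved it for $t$ up to about $\sqrt{n/2}$, and in the spanning case $n=3t+6$. Deng--Hou--Liu--Yang~\cite{DHLY25} reached $t\le\delta n$ for a small constant $\delta$, and Lu--Luo--Ma~\cite{LLM25} reached $t\le(n-57)/15$. The widest range known to us is the following.

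\begin{theorem}[\cite{DHHL25}]\label{thm:old}
Conjecture~\ref{conj} holds for $1\le t\le\frac{2n-6}{9}-2$.
\end{theorem}

A sequel treating the end of the first interval and the second and third intervals is announced in~\cite{DHHL25}; we have not seen it. Here we prove the entire conjecture and identify the extremal colorings. The five types of colorings in the statement are defined in the next subsection.

\begin{theorem}\label{thm:main}
There exists $n_0$ such that for all integers $n\ge n_0$ and $0\le t\le n/3-2$,
\[
\ar(n,(t+2)K_3)=\Xi(n,t)+2 .
\]
Moreover, a coloring of $K_n$ with $\Xi(n,t)+1$ colors has no rainbow $(t+2)K_3$ if and only if it is of one of the types $1,\dots,5$.
\end{theorem}

The proof does not rely on Theorem~\ref{thm:old} or on the other results on $\ar(n,kK_3)$ above.

\subsection{Extremal constructions}\label{sec:constr}

Up to small variations needed for the classification, the constructions are those of~\cite{DHHL25}. The first four are modeled on the extremal graphs of~\cite{ABHP15}. Types 1 and 5 go back to~\cite{WZLX23}, and type 2 also appears in~\cite{LNT25}. We write $K[V_1,\dots,V_r]$ for the complete multipartite graph with parts $V_1,\dots,V_r$. Each graph below has $n$ vertices, partitioned into $X,Y_1,Y_2$, and it \emph{exists} if the prescribed sizes are nonnegative.
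\begin{itemize}
\item $E_1(n,t)=\binom X2\cup K[X,Y_1,Y_2]$, where $|X|=t$ and $|Y_1|,|Y_2|$ differ by at most one.
\item $E_2(n,t)=\binom X2\cup K[X\cup Y_2,Y_1]$, where $|X|=2t+1$ and $|Y_1|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.
\item $E_3(n,t)=\binom X2\cup K[X,Y_1]$, where $|X|=2t+2$ and $Y_2=\emptyset$.
\item $E_4(n,t)=\binom X2\cup K[X\cup Y_2,Y_1]$, where $|Y_2|=n-3t-3$ and $|Y_1|\in\{|Y_2|,|Y_2|+1\}$.
\end{itemize}
For $i\le4$, a coloring is of \emph{type $i$} if some copy of $E_i(n,t)$ is rainbow and all other edges have one common further color.

To obtain a coloring of \emph{type $5$}, start from a coloring of $K_{n-3t-4}$ with $n-3t-5$ colors and no rainbow triangle, for example $\chi(ij)=\min\{i,j\}$. Replace one vertex by a set $X$ of $3t+5$ vertices, each of which inherits the colors at that vertex. Then give distinct new colors to the pairs in $X$.

Let $e_i=e_i(n,t)$ be the expression in the $i$th line of the definition of $\Xi$. A coloring of type $i$ uses $e_i+1$ colors. We will often use the identities
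\[
e_3=\binom n2-\binom{n-2t-2}{2},\qquad e_4=\binom{3t+3}{2}+\binom{n-3t-2}{2}.
\]

None of these colorings has a rainbow $(t+2)K_3$. Indeed, for $i\le 4$ such a tiling would have $t+1$ triangles in $E_i(n,t)$. For $i=1,2$ this is impossible. For $i=3,4$ these triangles cover $X$ and $X\cup Y_1$, respectively, so the last triangle is monochromatic. In type 5, every rainbow triangle lies in $X$.

\subsection{Setup}\label{sec:setup}

Put $\kappa_0=(5+\sqrt3)/22\approx0.306$ and
\[
\varphi_1(x)=\tfrac14+\tfrac x2-\tfrac{x^2}4,\quad
\varphi_2(x)=\tfrac14+2x^2,\quad
\varphi_3(x)=2x-2x^2,\quad
\varphi_4(x)=\tfrac12-3x+9x^2 .
\]
Let $\varphi$ equal $\varphi_1,\varphi_2,\varphi_3,\varphi_4$ on $[0,\frac29]$, $[\frac29,\frac14]$, $[\frac14,\kappa_0]$, $[\kappa_0,\frac13]$, respectively. This function is continuous and strictly increasing. Comparing the quadratics shows that
\begin{equation}\label{eq:phi}
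\varphi\ge\varphi_1\ \text{ with equality only on }[0,\tfrac29],\qquad
\varphi\ge\varphi_3\ \text{ with equality only on }[\tfrac14,\kappa_0].
\end{equation}

We work with sequences of graphs or colorings with $n\to\infty$, and pass to subsequences freely. The notation $o(\cdot)$ refers to the sequence and is uniform over the vertices or triangles concerned. A \emph{representative graph} of a coloring is a spanning subgraph with exactly one edge of each color. In Sections~\ref{sec:bip} and~\ref{sec:low} we assume the following.
\begin{itemize}
\item[$(\ast)$] $0\le t\le n/3-2$ and $t/n\to\kappa$. The coloring $\chi$ of $K_n$ has no rainbow $(t+2)K_3$, and $H$ is a representative graph of $\chi$ with $e(H)\ge\Xi(n,t)+1$.
\end{itemize}
To \emph{reserve} a rainbow subgraph with $o(n)$ edges means to delete from $H$ the edges that carry its colors. This changes each degree by $o(n)$, and the reserved subgraph stays rainbow when any of the remaining edges of $H$ are added to it.

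\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:stab} shows that $H$ has one of three approximate structures. Section~\ref{sec:bip} turns the first two into exact descriptions of $\chi$, and Section~\ref{sec:low} does the same for the third. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

For a graph $G$ and $S\subseteq V(G)$, we write $e_G(S)=e(G[S])$ and $N_S(v)=N(v)\cap S$. We quote three theorems. The first is the asymptotic form of the main result of~\cite{ABHP15}.

\begin{theorem}[\cite{ABHP15}]\label{thm:ABHP}
There is a constant $C$ such that every $n$-vertex graph $G$ satisfies $e(G)\le\varphi(\nu(G)/n)\,n^2+Cn$.
\end{theorem}

\begin{theorem}[Corr\'adi--Hajnal~\cite{CH63}, Dirac~\cite{Dir63}]\label{thm:CH}
If $n\ge3k$, then every $n$-vertex graph $G$ with minimum degree at least $(n+k)/2$ satisfies $\nu(G)\ge k$.
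\end{theorem}

\begin{theorem}[Erd\H{o}s--Simonovits, see~\cite{Sim68}]\label{thm:ES}
A triangle-free graph with $n$ vertices and $n^2/4-o(n^2)$ edges differs from a balanced complete bipartite graph in $o(n^2)$ edges.
\end{theorem}

\begin{fact}\label{fact:Xi}
For large $n$, $\Xi(n,t)$ is the maximum of $e_i(n,t)$ over those types $i$ that exist. Moreover, $\Xi(n,t)=\varphi(t/n)n^2+O(n)$.
\end{fact}

\begin{proof}
We have $e_i=\varphi_i(t/n)n^2+O(n)$ for $i\le4$, and $e_5=\frac92t^2+O(n)$. Type 2 requires $t\le n/4$, and type 4 requires $t\ge n/6-1$. The leading terms therefore settle all comparisons except that of $e_1$ with $e_2$ for $t/n$ near $0$ or $2/9$, and those of $e_i$ with $e_{i+1}$ for $i=2,3,4$ and $t/n$ near $1/4,\kappa_0,1/3$, respectively. With $b=n-3t-3$,
\begin{align*}
e_1-e_2&=\tfrac14t(2n-6-9t)+r, & e_3-e_2&=2t+1-(\tfrac n2-2t-2)^2+r',\\
e_4-e_3&=\tbinom{n-2t-2}{2}-b(3t+2), & e_4-e_5&=\tbinom{b+1}{2}-(2n-b-2),
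\end{align*}
where $|r|,|r'|\le1/4$. The left sides are integers, so $r$ and $r'$ cannot reverse a sign. Solving the four quadratics gives the breakpoints in Conjecture~\ref{conj}.
\end{proof}

The next lemma is the standard argument behind the equality $\ar(n,K_3)=n$ of~\cite{ESS75}.

\begin{lemma}\label{lem:gallai}
If no rainbow triangle of a colored complete graph meets the vertex set $S$, then deleting $S$ destroys at most $|S|$ colors. In particular, a coloring of $K_b$ without rainbow triangles has at most $b-1$ colors.
\end{lemma}

\begin{proof}
Delete the vertices of $S$ one at a time. If deleting $v$ destroys two colors, carried by $vx$ and $vy$, then $xy$ has a third color and $vxy$ is rainbow. For the last assertion, let $S$ consist of all vertices but one.
\end{proof}

Graphs in which no clique of a given order meets a given set were studied in~\cite{ABHP14}. We give a short proof of the form of the triangle case that we need.

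\begin{lemma}\label{lem:avoid}
Let $V(G)$ be partitioned into $S$ and $W$, where $|S|=b\ge1$ and no triangle meets $S$. Let $\Delta$ be the largest degree of a vertex in $S$. Then
\[
e(G)\le\binom{|W|}2+\binom{b+1}2-\frac{(\Delta-b)(\Delta-b-1)}2\le\binom{|W|}2+\binom{b+1}2 .
\]
Suppose in addition that $e(G)=\binom{|W|}2+\binom{b+1}2$ and $e_G(S)\le b-2$. Then there is $A\subseteq W$ with $|A|\in\{b,b+1\}$ such that $G=\big(\binom W2\setminus\binom A2\big)\cup K[S,A]$.
\end{lemma}

\begin{proof}
Choose $v\in S$ of degree $\Delta$, and put $S_1=N_S(v)$, $S_0=S\setminus S_1$ and $A_0=N_W(v)$. If $S_1\ne\emptyset$, choose $u\in S_1$ with the most neighbors in $W$ and put $A_1=N_W(u)$. Otherwise put $A_1=\emptyset$. The sets $S_1,A_0,A_1$ are independent, and $A_0\cap A_1=\emptyset$. Let $a_i=|A_i|$ and $b_i=|S_i|$, so that $\Delta=a_0+b_1$. Every edge meeting $S$ either meets $S_0$ or joins $S_1$ to $W$. Hence
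\begin{align*}
e(G)&\le\binom{|W|}2-\binom{a_0}2-\binom{a_1}2+b_0(a_0+b_1)+b_1a_1\\
&=\binom{|W|}2+\binom{b+1}2-\sum_{i=0}^1\frac{(a_i-b_i)(a_i-b_i-1)}2 .
\end{align*}
Both summands are nonnegative and $a_0-b_0=\Delta-b$, so the inequalities follow.

Under the additional assumptions every estimate is tight. Thus $a_i-b_i\in\{0,1\}$, all vertices of $S_0$ have degree $\Delta$, all vertices of $S_1$ have $a_1$ neighbors in $W$, and $S_0$ is independent. Also, the nonedges in $W$ are exactly the pairs inside $A_0$ or inside $A_1$. Therefore each $N_W(x)$ with $x\in S$, being independent, lies in $A_0$ or in $A_1$ if it has at least two elements.

Suppose that some $x\in S_0$ misses a vertex of $S_1$. Then $|N_W(x)|>a_0\ge1$, so $N_W(x)\subseteq A_1$ and $a_1>a_0$. It follows that $N_W(y)=A_1$ for all $y\in S_1$, so $x$ has no neighbor in $S_1$. This gives $\Delta=d(x)\le a_1<d(u)$, a contradiction. Hence $e_G(S)=b_0b_1$, and $e_G(S)\le b-2$ forces $b_1=0$ and $b\ge2$. Every vertex of $S$ now has neighborhood $A_0$, and we take $A=A_0$.
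\end{proof}

\section{A stability result}\label{sec:stab}

\begin{theorem}\label{thm:stab}
Let $\kappa\in[0,1/3]$ and $\sigma=1-3\kappa$. Consider a sequence of $n$-vertex graphs $H$ with $\nu(H)\le\kappa n+o(n)$ and $e(H)\ge\varphi(\kappa)n^2-o(n^2)$. Along a subsequence, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{s1} $\kappa\le2/9$, and $H$ differs in $o(n^2)$ edges from $\binom X2\cup K[X,Y_1,Y_2]$, where $X,Y_1,Y_2$ partition $V(H)$, $|X|=\kappa n+o(n)$ and $|Y_1|,|Y_2|=(1-\kappa)n/2+o(n)$.
\item\label{s2} $2/9\le\kappa\le\kappa_0$, and $H$ differs in $o(n^2)$ edges from $\binom X2\cup K[X\cup Y_2,Y_1]$, where $X,Y_1,Y_2$ partition $V(H)$, $|X|=2\kappa n+o(n)$, $|Y_1|=\min\{\frac12,1-2\kappa\}n+o(n)$, and $Y_2=\emptyset$ if $\kappa\ge1/4$.
\item\label{s3} $\kappa\ge\kappa_0$, and there are disjoint vertex sets $S^0,W^0$ of sizes $\sigma n+o(n)$ and $(1-\sigma)n+o(n)$ with the following properties. Every vertex of $S^0$ has degree at most $\sigma n+o(n)$. The graph $H[W^0]$ has minimum degree at least $(1-4\sigma)n-o(n)$ and at most $\sigma^2n^2/2+o(n^2)$ nonedges.
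\end{enumerate}
\end{theorem}

\begin{proof}
If $\kappa=0$, delete a maximum tiling and apply Theorem~\ref{thm:ES} to get \ref{s1}. If $\kappa=1/3$, all but $o(n)$ vertices have degree $n-o(n)$, which gives \ref{s3}. So let $0<\kappa<1/3$. We abbreviate $\varphi(\kappa)$ and $\varphi_i(\kappa)$ to $\varphi$ and $\varphi_i$. Theorem~\ref{thm:ABHP} gives $\nu(H)=\kappa n+o(n)$ and $e(H)=\varphi n^2+o(n^2)$.

The \emph{weight} of a vertex is $\omega(v)=d(v)/n$, and the weight of a triangle is the sum of the weights of its vertices. Let $\cT$ be a maximum tiling and let $R$ be the set of uncovered vertices. We may assume that the average weight of a vertex in $R$ tends to a limit $\rho$, and that the average weight of a triangle in $\cT$ tends to a limit $\tau$. Summing degrees gives
\begin{equation}\label{eq:sum}
\sigma\rho+\kappa\tau=2\varphi .
\end{equation}
The key point is that these averages are essentially minima.

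\begin{claim}\label{cl:min}
Fix $\eta>0$. Only $o(n)$ vertices have weight below $\rho-\eta$, and every tiling by triangles of weight below $\tau-\eta$ has size $o(n)$.
\end{claim}

\begin{proof}
Suppose that, along a subsequence, at least $cn$ vertices have weight below $\rho-\eta$, where $c>0$. Fix $\varepsilon>0$ small in terms of $c,\eta,\kappa$. Delete the $\lfloor\varepsilon\kappa n\rfloor$ lightest triangles of $\cT$, and then $\lfloor\varepsilon\sigma n\rfloor$ further vertices of weight below $\rho-\eta$. The resulting graph $H'$ has $(1-\varepsilon+o(1))n$ vertices, and $\nu(H')\le(1-\varepsilon+o(1))\kappa n$. By \eqref{eq:sum} and Theorem~\ref{thm:ABHP},
\[
(1-2\varepsilon)\varphi+\varepsilon\sigma\eta-o(1)\le e(H')/n^2\le(1-\varepsilon)^2\varphi+o(1).
\]
This is false for $\varepsilon<\sigma\eta$.

If instead there are $cn$ disjoint triangles of weight below $\tau-\eta$, delete the $\lfloor\varepsilon\sigma n\rfloor$ lightest vertices of $R$, and then $\lfloor\varepsilon\kappa n\rfloor$ of these triangles that are still intact. We obtain the same contradiction with $\kappa\eta$ in place of $\sigma\eta$.
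\end{proof}

\begin{claim}\label{cl:rho}
If $\kappa<\kappa_0$, then $\rho\ge1/2$, and equality is possible only for $\kappa\in[2/9,1/4]$.
\end{claim}

\begin{proof}
Deleting the $\lfloor\varepsilon n\rfloor$ lightest vertices of $R$ and applying Theorem~\ref{thm:ABHP} gives
\[
\varphi(\kappa)-\varepsilon\rho\le(1-\varepsilon)^2\varphi\big(\kappa/(1-\varepsilon)\big).
\]
Letting $\varepsilon\to0$, we get $\rho\ge2\varphi(\kappa)-\kappa\varphi'_+(\kappa)$, where $\varphi'_+$ is the right derivative. This bound equals $(1+\kappa)/2$ on $(0,\frac29)$, equals $1/2$ on $[\frac29,\frac14]$, and equals $2\kappa$ on $[\frac14,\kappa_0)$.
\end{proof}

Apply Claim~\ref{cl:min} with $\eta$ tending to zero sufficiently slowly. Delete all vertices of weight below $\rho-\eta$, together with a maximal tiling by triangles of weight below $\tau-\eta$. By the claim and the definitions of $\rho$ and $\tau$, all but $o(n)$ vertices of $R$ have weight $\rho+o(1)$, and all but $o(n)$ triangles of $\cT$ have weight $\tau+o(1)$. Delete the exceptions too, along with any triangle of $\cT$ that has lost a vertex. In total $o(n)$ vertices are deleted, which does not affect the conclusion. We keep the names $H,R,\cT$, and now have the following properties.
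\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every vertex has weight at least $\rho-o(1)$, and every vertex of $R$ has weight $\rho+o(1)$.
\item\label{P2} Every triangle has weight at least $\tau-o(1)$, and every triangle of $\cT$ has weight $\tau+o(1)$.
\end{enumerate}

We record three consequences. First, Theorem~\ref{thm:CH} and \ref{P1} give $\rho\le(1+\kappa)/2$. By \eqref{eq:sum} and \eqref{eq:phi}, it follows that $\kappa(\tau-3\rho)=2\varphi-\rho\ge\kappa(1-\kappa)/2$. Thus
\begin{equation}\label{eq:c1}
\rho\le(1+\kappa)/2\quad\text{and}\quad\tau>3\rho .
\end{equation}
Second, if $v\in R$ were adjacent to all of $xyz\in\cT$, then the triangles $vxy,vxz,vyz$ would have total weight $3\rho+2\tau+o(1)$. This contradicts \ref{P2} and \eqref{eq:c1}. Hence
\begin{equation}\label{eq:c2}
\text{every vertex of $R$ has at most $2\kappa n+o(n)$ neighbors outside $R$.}
\end{equation}
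Third, if $\tau\le\rho+2$, then $4\kappa-4\kappa^2=2\varphi_3\le2\varphi\le(1-2\kappa)\rho+2\kappa$. Hence
\begin{equation}\label{eq:c3}
\text{if $\tau\le\rho+2$, then $\rho\ge2\kappa$, with equality only if $\tau=\rho+2$ and $\varphi=\varphi_3$.}
\end{equation}

\medskip\noindent\textbf{Case 1.} $\rho>1/2$.

By \ref{P1}, every edge lies in a triangle. Suppose first that $R$ spans an edge $uv$. Then $\tau\le2\rho+1$ by \ref{P2}, so
\[
2\varphi\le(1-\kappa)\rho+\kappa\le\tfrac12(1-\kappa^2)+\kappa=2\varphi_1 .
\]
By \eqref{eq:phi}, we conclude that $\kappa\le2/9$, $\rho=(1+\kappa)/2$ and $\tau=2\rho+1$. The set $X=N(u)\cap N(v)$ has at least $\kappa n-o(n)$ vertices, and each of them has weight $1-o(1)$ by \ref{P2}. The average weight of all vertices tends to $\kappa+(1-\kappa)\rho$. So \ref{P1} implies that $|X|=\kappa n+o(n)$, and that all but $o(n)$ vertices outside $X$ have weight $\rho+o(1)$. Let $Y_1$ and $Y_2$ consist of the neighbors of $u$ and of $v$, respectively, among the latter vertices. These sets are disjoint and have size $(1-\kappa)n/2+o(n)$. They are independent because $\tau>3\rho$. By \ref{P1}, each vertex of $Y_i$ misses only $o(n)$ vertices outside $Y_i$. Thus \ref{s1} holds.

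Now suppose that $R$ is independent. Then $\rho\le2\kappa$ by \eqref{eq:c2}. A vertex of $R$ lies in a triangle, so $\tau\le\rho+2$. By \eqref{eq:c3} and \eqref{eq:phi}, we have $\rho=2\kappa$, $\tau=\rho+2$ and $\kappa\in[1/4,\kappa_0]$. Take $v\in R$ and $X=N(v)$. Each vertex of $X$ lies in a triangle with $v$, and so has weight $1-o(1)$. The edges meeting $X$ account for all but $o(n^2)$ of the edges of $H$, so \ref{s2} holds.

\medskip\noindent\textbf{Case 2.} $\rho\le1/2$ and $\kappa<\kappa_0$.

By Claim~\ref{cl:rho} and \eqref{eq:sum}, we have $\rho=1/2$, $\kappa\in[2/9,1/4]$ and $\tau=3/2+4\kappa$. Let $v\in R$. By \ref{P2}, every nonisolated vertex of $H[N(v)]$ has weight at least $4\kappa-o(1)$, and hence has at least $(4\kappa-1/2-o(1))n$ neighbors in $N(v)$. So if $N(v)$ is not independent, it contains at least $(4\kappa-1/2-o(1))n$ vertices of weight at least $4\kappa-o(1)$.

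If this happens when $\kappa=1/4$, then $n/2-o(n)$ vertices have weight $1-o(1)$, and \ref{s2} follows as in Case 1. If $\kappa<1/4$, then $R$ spans an edge $uv$ by \eqref{eq:c2}, and $N(u)\cap N(v)=\emptyset$ because $\tau>2$. One of these two neighborhoods is independent. Otherwise, since $4\kappa-1/2\ge7\kappa/4$, the limiting average weight would be at least
\[
\tfrac12+2\big(4\kappa-\tfrac12\big)^2>\tfrac12+4\kappa^2=2\varphi .
\]

We may therefore assume that there is an independent set $Y_1$ of size $n/2+o(n)$. Let $A$ be its complement. By \ref{P1}, each vertex of $Y_1$ has weight $1/2+o(1)$ and misses $o(n)$ vertices of $A$. Hence $e_H(A)=2\kappa^2n^2+o(n^2)$. After discarding $o(n)$ vertices, together with any triangles of $\cT$ containing them, we may assume that each vertex of $A$ misses $o(n)$ vertices of $Y_1$.

Every edge $xy$ in $A$ now forms a triangle with a vertex of $Y_1$, so $\omega(x)+\omega(y)\ge1+4\kappa-o(1)$. A triangle inside $A$ therefore has weight at least $3/2+6\kappa-o(1)$, and cannot belong to $\cT$. Thus each triangle of $\cT$ has exactly two vertices in $A$, and $X=A\setminus R$ has size $2\kappa n+o(n)$. Each vertex of $Y_2=A\cap R$ has $o(n)$ neighbors in $A$, by \ref{P1}. So $e_H(X)=2\kappa^2n^2+o(n^2)$, and \ref{s2} holds. (If $\kappa=1/4$, we move the $o(n)$ vertices of $Y_2$ to $X$.)

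\medskip\noindent\textbf{Case 3.} $\rho\le1/2$ and $\kappa\ge\kappa_0$.

Here $\rho<2\kappa$, so $\tau>\rho+2$ by \eqref{eq:c3}. By \ref{P1} and \ref{P2}, no triangle meets $R$. Lemma~\ref{lem:avoid} with $S=R$ gives
\[
\tfrac12(1-\sigma)^2+\tfrac12\sigma^2=\varphi_4\le\tfrac12(1-\sigma)^2+\tfrac12\sigma^2-\tfrac12(\rho-\sigma)^2 .
\]
Hence $\rho=\sigma$, and $\tau=3(1-\sigma)$ by \eqref{eq:sum}. Put $S^0=R$ and $W^0=V(\cT)$. Each vertex of $W^0$ has weight at least $\tau-2-o(1)=1-3\sigma-o(1)$, so it has at least $(1-4\sigma)n-o(n)$ neighbors in $W^0$. At most $\sigma^2n^2+o(n^2)$ edges meet $R$, so $e_H(W^0)\ge\frac12\big((1-\sigma)^2-\sigma^2\big)n^2-o(n^2)$. Thus \ref{s3} holds.
\end{proof}

\section{Colorings close to the first three constructions}\label{sec:bip}

In this section we assume $(\ast)$, and that $H$ satisfies \ref{s1} or \ref{s2} of Theorem~\ref{thm:stab}. For all but $o(n)$ vertices, the neighborhood in $H$ differs in $o(n)$ vertices from the neighborhood in the model graph of that theorem. Let $X^0,Y_1^0,Y_2^0$ be the sets of such vertices in the three parts. This frees the names $X,Y_1,Y_2$ for a new partition.

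We begin with the usual removal of vertices of small degree. Fix $\gamma=10^{-3}$. In case \ref{s1}, put $\alpha=(1+\kappa)/2$ and $f(m)=e_1(m,t)$. In case \ref{s2}, put $\alpha=\max\{1/2,2\kappa\}$ and
\[
f(m)=\max\Big\{e_3(m,t),\ \binom{2t+1}2+\max_{a\ge2t+1}a(m-a)\Big\}.
\]
The second expression equals $e_2(m,t)$ if $E_2(m,t)$ exists, and is less than $e_3(m,t)$ otherwise. So $f(n)\le\Xi(n,t)$ in both cases. For $m=n-o(n)$, the graph attaining $f(m)$ has a vertex of degree $\alpha n+o(n)$ in its part $Y_1$. Duplicating that vertex shows that $f(m+1)-f(m)\ge\alpha n-o(n)$.

Let $U$ be the set of vertices of degree less than $(\alpha-\gamma)n$ in $H$. It avoids $X^0\cup Y_1^0\cup Y_2^0$, so $|U|=o(n)$. Put $G=H-U$ and $m=n-|U|$. Then $G$ has minimum degree at least $(\alpha-2\gamma)n$, and
\begin{equation}\label{eq:G}
e(G)\ge f(m)+1,\quad\text{with strict inequality if }U\ne\emptyset .
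\end{equation}
It therefore suffices to prove that $e(G)\le f(m)+1$ and to identify the coloring on $V(G)$ when equality holds. Adjacency in the rest of this section refers to $G$.

\begin{proposition}\label{prop:1}
In case \ref{s1}, the coloring $\chi$ is of type $1$.
\end{proposition}

\begin{proof}
For $i=1,2$, let $Y_i$ be the set of vertices of $G$ with fewer than $\gamma n$ neighbors in $Y_i^0$. By the minimum degree of $G$, a vertex of $Y_i$ misses at most $4\gamma n$ vertices outside $Y_i^0$. In particular, $Y_1\cap Y_2=\emptyset$. Let $X$ be the set of remaining vertices. Each of $X,Y_1,Y_2$ contains the corresponding set $X^0,Y_1^0,Y_2^0$. Put $D=t+1-|X|$, so that $|D|=o(n)$. Call a pair \emph{special} if it lies inside $Y_1$ or inside $Y_2$, whether or not it is an edge of $G$.

Consider a rainbow matching of $r=o(n)$ special pairs, and reserve it. Each pair has at least $n/4$ common neighbors in the other part $Y_i$, so the matching extends greedily to a rainbow tiling with $r$ triangles in $Y_1\cup Y_2$.

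Next, cover each vertex of $X$ by a triangle of $G$ with one vertex in $Y_1^0$ and one in $Y_2^0$, starting with the $o(n)$ vertices of $X\setminus X^0$. This is possible for those vertices because each has at least $\gamma n$ neighbors in both sets. It is possible for $X^0$ because at least $(1-3\kappa)n/2-o(n)\ge n/7$ vertices of each $Y_i^0$ remain unused throughout. We obtain a rainbow tiling with $r+|X|$ triangles, so $r\le D$. Consequently $D\ge1$, and there is no rainbow matching of $D+1$ special pairs.

Suppose that $D\ge2$. The graph $G[Y_1]\cup G[Y_2]$ has maximum degree at most $2\gamma n$ and no matching of size $D+1$, so it has at most $4\gamma Dn$ edges. For $x<t$ we have $e_1(m,x+1)-e_1(m,x)=\lceil(m-x)/2\rceil-1\ge n/3$. Hence
\[
e(G)\le e_1(m,t+1-D)+4\gamma Dn\le f(m)-(D-1)n/3+4\gamma Dn<f(m),
\]
contrary to \eqref{eq:G}.

So $D=1$ and $|X|=t$. Any two disjoint special pairs have the same color, and hence all special pairs do. Thus $e(G)\le e_1(m,t)+1$. By \eqref{eq:G}, equality holds and $U=\emptyset$. So $G$ is a copy of $E_1(n,t)$ plus one special pair, and $\chi$ is of type 1.
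\end{proof}

\begin{proposition}\label{prop:2}
In case \ref{s2}, the coloring $\chi$ is of type $2$ or $3$.
\end{proposition}

\begin{proof}
Let $Y_1$ be the set of vertices of $G$ with fewer than $6\gamma n$ neighbors in $Y_1^0$, and let $A=V(G)\setminus Y_1$. Partition $A$ into three sets:
\begin{itemize}
\item $Z$ consists of the vertices with at least $\gamma n$ neighbors in $Y_2^0$;
\item $X$ consists of the vertices of $A\setminus Z$ with at least $\gamma n$ neighbors in $X^0$;
\item $Y_2=A\setminus(X\cup Z)$.
\end{itemize}
Again $X,Y_1,Y_2$ contain $X^0,Y_1^0,Y_2^0$, respectively, so $|Z|=o(n)$. By the minimum degree of $G$, a vertex of $Y_1$ misses at most $9\gamma n$ vertices of $X^0$, and a vertex of $Y_2$ misses at most $5\gamma n$ vertices of $Y_1^0$. Put
\[
a=|A|,\qquad z=|Z|,\qquad \ell=|X|+2z,\qquad D=2t+3-\ell .
\]
Then $|D|=o(n)$. If $z>0$, then $|Y_2|\ge\gamma n>z$. Hence $a\ge\ell$ in all cases.

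Define the \emph{gain} of a triangle $T$ to be $2-|T\cap X|-2|T\cap Z|$. The gain $g(\cF)$ of a tiling $\cF$ is the sum of the gains of its triangles.

\begin{claim}\label{cl:gain}
Every rainbow tiling $\cF$ with $o(n)$ triangles on $V(G)$ satisfies $g(\cF)\le D$.
\end{claim}

\begin{proof}
Reserve $\cF$ and extend it by triangles of $G$ as follows. Cover each unused vertex of $Z$ using one vertex of $Y_2^0$ and one of $Y_1^0$. Then cover each unused vertex of $X\setminus X^0$ using one vertex of $X^0$ and one of $Y_1^0$. This can be done greedily, since only $o(n)$ vertices are involved.

Each vertex of $X^0$ misses $o(n)$ vertices of $X^0\cup Y_1^0$. So the unused part of $X^0$ has a matching that misses at most one of its vertices. Since $|Y_1^0|\ge(\kappa+0.08)n$, the edges of this matching extend greedily to disjoint triangles by unused vertices of $Y_1^0$. The resulting rainbow tiling has size
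\[
|\cF|+|Z\setminus V(\cF)|+\Big\lfloor\frac{|X\setminus V(\cF)|}2\Big\rfloor=\Big\lfloor\frac{\ell+g(\cF)}2\Big\rfloor .
\]
This is at most $t+1$, so $g(\cF)\le2t+3-\ell$.
\end{proof}

Call a pair \emph{special} if it lies inside $Y_1$, lies inside $Y_2$, or joins $X$ to $Y_2$. Each special pair has at least $\gamma n$ common neighbors with which it forms a triangle of positive gain. These lie in $X^0$ for pairs of the first kind, and in $Y_1^0$ for the other two kinds. A rainbow matching of $o(n)$ special pairs therefore extends greedily to a rainbow tiling by triangles of positive gain. By Claim~\ref{cl:gain}, we have $D\ge1$, and there is no rainbow matching of $D+1$ special pairs.

The special pairs that are edges of $G$ form a graph of maximum degree at most $7\gamma n$, so there are at most $14\gamma Dn$ of them. Moreover, $\ell-z\ge4n/9-o(n)$ and $|Y_2|\le n/18+o(n)$. Therefore
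\begin{equation}\label{eq:count}
\begin{split}
e(G)&\le a(m-a)+\binom{\ell-z}2+z|Y_2|+14\gamma Dn\\
&\le a(m-a)+\binom\ell2-\frac{zn}3+14\gamma Dn .
\end{split}
\end{equation}

\medskip\noindent\textbf{Case 1.} $D=1$.

Any two disjoint pairs in $Y_1$ have the same color, so $Y_1$ is monochromatic, say in color $c$. A vertex of $Y_2$ would have two neighbors in $Y_1$ joined to it in colors other than $c$. This would give a rainbow triangle of gain $2$, contrary to Claim~\ref{cl:gain}. Hence $Y_2=\emptyset$, and so $Z=\emptyset$ and $|X|=2t+2$. Thus $e(G)\le e_3(m,t)+1$. By \eqref{eq:G}, equality holds and $U=\emptyset$, so $\chi$ is of type 3.

\medskip\noindent\textbf{Case 2.} $D\ge2$.

If $a\le2t+1$, then, as $\ell\ge n/3$ and $m-2t-2\ge n/3$,
\begin{align*}
a(m-a)+\binom\ell2&=\binom m2-\binom{m-a}2-\Big(\binom a2-\binom\ell2\Big)\\
&\le e_3(m,t)-(2t+2-a)\frac n3-(a-\ell)\frac n3\le f(m)-(D-1)\frac n3 .
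\end{align*}
With \eqref{eq:count}, this contradicts \eqref{eq:G}. So $a\ge2t+2$, and \eqref{eq:count} gives
\[
e(G)\le f(m)-(D-2+z)\frac n3+14\gamma Dn .
\]
By \eqref{eq:G}, it follows that $D=2$ and $z=0$, so $|X|=2t+1$.

Suppose that $|Y_2|\le7$. Then $0\le a-(2t+2)\le6$. Since $a\ge m/2-o(n)$, we have $a(m-a)\le(2t+2)(m-2t-2)+o(n)$. Now \eqref{eq:count} gives
\[
e(G)\le e_3(m,t)-(2t+1)+28\gamma n+o(n)<f(m),
\]
a contradiction.

Hence we can choose eight vertices of $Y_2$. They have at least $n/4$ common neighbors in $Y_1$, among which we choose four disjoint pairs $p_1,\dots,p_4$. At most four edges of $G$ have one of the colors $\chi(p_i)$. So four of the eight vertices, say $y_1,\dots,y_4$, are joined to $Y_1$ by no such edge of $G$. The triangles $T_i=p_i\cup\{y_i\}$ are rainbow and have gain $2$. By Claim~\ref{cl:gain}, no two of them form a rainbow tiling. Thus $p_1,\dots,p_4$ all have the same color $c$.

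We claim that every special pair $p$ has color $c$. Otherwise, extend $p$ to a rainbow triangle $T$ of positive gain, using a vertex outside $T_1,\dots,T_4$ and two edges of $G$ not colored $c$. Then $T$ shares a vertex with at most two of the $T_i$. It shares a color, necessarily $\chi(p)$, with at most one further $T_i$. So $T$ and some $T_i$ form a rainbow tiling of gain at least $3$, contrary to Claim~\ref{cl:gain}.

It follows that $e(G)\le a(m-a)+\binom{2t+1}2+1\le f(m)+1$. By \eqref{eq:G}, equality holds throughout and $U=\emptyset$. In particular, $a$ maximizes $x(n-x)$ over the integers $x\ge2t+1$. As $a\ge2t+2$, this forces $a\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. So $\chi$ is of type 2.
\end{proof}

\section{Colorings close to the last two constructions}\label{sec:low}

\begin{proposition}\label{prop:3}
Assume $(\ast)$, and suppose that $H$ satisfies \ref{s3} of Theorem~\ref{thm:stab}. Then $\chi$ is of type $4$ or $5$.
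\end{proposition}

\begin{proof}
Here $\sigma\le1-3\kappa_0<0.082$, and we allow $\sigma=0$. Put $\theta=2\sigma+10^{-3}$, so that $\theta<1/6$. Let $S$ be the set of vertices of degree at most $\theta n$ in $H$, and let $W$ be its complement. Then $S\supseteq S^0$ and $W\supseteq W^0$. Put
\[
b=|S|,\qquad j=b-(n-3t-6).
\]
We have $b=\sigma n+o(n)\le n/12$ and $|j|=o(n)$.

\begin{claim}\label{cl:cover}
Every rainbow tiling with $o(n)$ triangles covers fewer than $j$ vertices of $S$.
\end{claim}

\begin{proof}
Suppose that such a tiling covers at least $j$ vertices of $S$, and reserve it. Each vertex of $W\setminus W^0$ has at least $(\sigma+10^{-3})n-o(n)$ neighbors in $W^0$. Since $W^0$ has at most $\sigma^2n^2/2+o(n^2)$ nonedges, these neighbors span an edge even after $o(n)$ of them have been used. So we can greedily cover the $o(n)$ unused vertices of $W\setminus W^0$ by triangles with two vertices in $W^0$.

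The unused part of $W^0$ induces a graph of minimum degree at least $(1-4\sigma)n-o(n)>\frac23|W^0|$. By Theorem~\ref{thm:CH}, it has a tiling that misses at most two vertices. Altogether we get a rainbow tiling that misses at most $b-j+2=n-3t-4$ vertices. It has at least $t+2$ triangles, contrary to $(\ast)$.
\end{proof}

Applying the claim to the empty tiling gives $j\ge1$.

\medskip\noindent\textbf{Case 1.} $j\ge4$.

Take a maximal tiling in $H$ by triangles that meet $S$, and suppose that it covers $p$ vertices of $S$. Then $p\le j-1$, since otherwise at most $j$ of its triangles would violate Claim~\ref{cl:cover}. In particular, $p<b$. The tiling covers at most $2p$ vertices of $W$. Delete its $p$ vertices in $S$, and then all edges from its vertices in $W$ to the rest of $S$. No triangle of the remaining graph meets $S$. With $h(x)=\binom{n-x}2+\binom{x+1}2$, Lemma~\ref{lem:avoid} gives
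\begin{align*}
e(H)&\le\binom{n-b}2+\binom{b-p+1}2+\frac{pn}6+2p(b-p)\\
&\le h(b)+p\Big(\frac n6+b\Big)\le h(b)+(j-1)\frac n4 .
\end{align*}
Now $h(b-j+3)=h(n-3t-3)=e_4$, and $h(x)-h(x+1)=n-2x-2\ge5n/6$ for $x<b$. Hence
\[
e(H)\le e_4-(j-3)\frac{5n}6+(j-1)\frac n4<e_4,
\]
contrary to $(\ast)$ and Fact~\ref{fact:Xi}.

\medskip\noindent\textbf{Case 2.} $j=1$.

Here $|W|=3t+5$, and no rainbow triangle meets $S$. By Lemma~\ref{lem:gallai}, $\chi$ has at most $\binom{|W|}2+b=e_5+1$ colors. By $(\ast)$, equality holds. So the clique on $W$ is rainbow, and exactly $b$ colors do not appear in it.

Suppose that the edges from some $v\in S$ to $W$ carry $r\ge2$ colors. Every pair $ww'$ in $W$ with $\chi(vw)\ne\chi(vw')$ has one of these $r$ colors. There are at least $\max\{|W|-1,\binom r2\}>r$ such pairs, which is impossible since $W$ is rainbow. So each vertex of $S$ is joined to $W$ in a single color. Contracting $W$ gives a coloring of $K_{b+1}$ without rainbow triangles that contains the $b$ colors absent from $W$. By Lemma~\ref{lem:gallai}, it has no other colors. Thus $\chi$ is of type 5.

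\medskip
In the two remaining cases $j\le3$, so $S$ contains no rainbow triangle. By Lemma~\ref{lem:gallai}, at most $b-1$ colors appear inside $S$. Let $B$ be the graph of those edges of $H$ between $S$ and $W$ whose colors do not appear inside $S$. Then
\begin{equation}\label{eq:B}
e(H)\le e_H(W)+b-1+e(B).
\end{equation}
A \emph{cherry} is a path $vwv'$ in $B$ with $w\in W$. Each cherry spans a rainbow triangle with two vertices in $S$.

\medskip\noindent\textbf{Case 3.} $j=2$.

By Claim~\ref{cl:cover} there are no cherries, so each vertex of $W$ lies in at most one edge of $B$. On the other hand, $e(H)\ge e_5+1=\binom{|W|}2+|W|+b-1$. By \eqref{eq:B}, $H[W]$ is complete and $e(B)=|W|$. Since $|W|>\theta n+b$, at least two vertices of $S$ have degree at least two in $B$. Their neighborhoods in $B$ are disjoint, so they lie in two disjoint triangles of $H$. This contradicts Claim~\ref{cl:cover}.

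\medskip\noindent\textbf{Case 4.} $j=3$.

Now $b=n-3t-3\ge3$, and
\[
e_4=\binom{|W|}2+\binom{b+1}2,\qquad e_5+1=\binom{|W|}2+2|W|+b-1 .
\]
So $(\ast)$ and \eqref{eq:B} give $e(B)\ge\max\{\binom b2,2|W|\}$. There are five vertex-disjoint cherries. Otherwise a maximal family has at most four members, and then $e(B)\le8\theta n+4b+|W|$. This contradicts $e(B)\ge\binom b2$ if $\sigma>0$, and $e(B)\ge2|W|$ if $\sigma=0$.

Let $T_1,\dots,T_5$ be the triangles spanned by these cherries. Any two of them cover four vertices of $S$, so they do not form a rainbow tiling. Hence their five edges inside $S$ all have the same color $c$.

\begin{claim}\label{cl:c}
Every rainbow triangle $T$ that meets $S$ and has at least two edges in $H$ contains the color $c$.
\end{claim}

\begin{proof}
Suppose not. The triangle $T$ shares a vertex with at most three of the $T_i$. It can share a color with a further $T_i$ only through its edge outside $H$, and this happens for at most one $i$. So $T$ and some $T_i$ form a rainbow tiling that covers at least three vertices of $S$, contrary to Claim~\ref{cl:cover}.
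\end{proof}

Let $H'$ be obtained from $H$ by deleting the edge of color $c$. By Claim~\ref{cl:c}, no triangle of $H'$ meets $S$. Also $e(H')\ge e_4$ and $e_{H'}(S)\le b-2$. By Lemma~\ref{lem:avoid}, $H'$ is a copy of $E_4(n,t)$ with $Y_2=S$.

Each nonedge $p$ of $H'$ lies in at least $b\ge3$ triangles that meet $S$ and have their other two edges in $H'$. At most one of these triangles contains an edge of $H'$ with color $\chi(p)$, so one of them is rainbow. Claim~\ref{cl:c} now gives $\chi(p)=c$. Thus $\chi$ is of type 4.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Section~\ref{sec:constr} and Fact~\ref{fact:Xi}, colorings of types $1,\dots,5$ have no rainbow $(t+2)K_3$, and the largest number of colors among them is $\Xi(n,t)+1$. Merging two color classes creates no rainbow subgraph, so $\ar(n,(t+2)K_3)\ge\Xi(n,t)+2$.

It remains to show that, for large $n$, every coloring with at least $\Xi(n,t)+1$ colors and no rainbow $(t+2)K_3$ is of one of the five types. Suppose that there is a sequence of counterexamples $\chi$ with $n\to\infty$. Pass to a subsequence on which $t/n\to\kappa\in[0,1/3]$, and choose representative graphs $H$. Then $(\ast)$ holds. We have $\nu(H)\le t+1$, and $e(H)\ge\varphi(\kappa)n^2-o(n^2)$ by Fact~\ref{fact:Xi}. Along a further subsequence, one of the three conclusions of Theorem~\ref{thm:stab} holds. Proposition~\ref{prop:1}, \ref{prop:2} or~\ref{prop:3} then shows that $\chi$ is of one of the five types when $n$ is large. This contradiction completes the proof.\qed

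\section{Concluding remarks}

Like Conjecture~\ref{conj} and the exact Tur\'an result of~\cite{ABHP15}, Theorem~\ref{thm:main} concerns large $n$. We have not estimated $n_0$, and we do not know whether the best of the five constructions is optimal for every $n\ge3t+6$.

The proof of Claim~\ref{cl:min} uses only that the asymptotic extremal function is continuous and homogeneous of degree two in the number of vertices and the size of the tiling. It therefore applies to tilings by larger cliques as well. Combined with the asymptotic theorem of Hou--Hu--Liu--Zhang~\cite{HHLZ25} on $K_4$-tilings, it may provide a starting point for determining $\ar(n,tK_4)$ for all $t$.

\end{document}
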